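# Lagrangian reduction of discrete mechanical systems by arbitrary stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Tori and Zuccalli proved that, for suitable discrete connections, reducing a discrete Lagrange–Poincaré system by a normal subgroup of a given symmetry group and then by the quotient group amounts to reducing it once. We dispense with the connections, the normality and the given group. Any finite sequence of reductions of a connected discrete mechanical system, each by an arbitrary symmetry group of the preceding system, is a single reduction by a Lie group whose action is twisted by an automorphism. The twist cannot be avoided. For general discrete Lagrange–Poincaré systems, the morphisms along which paths lift uniquely are exactly the maps $\mathcal N/H\to\mathcal N/G$ between two reductions of one system, and we bound $\dim H$ optimally. The results are global and allow bracket generating nonholonomic constraints.

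## 1. Introduction

The reduction of a symmetric mechanical system is usually not a mechanical system, so reducing a second time requires a larger category. For continuous time such a category was introduced by Cendra, Marsden and Ratiu [2], whose reduction theory was completed by Berbel and Castrillón López [1]. For discrete mechanical systems (DMSs), Fernández, Tori and Zuccalli [4] introduced the category $\mathfrak{LP}_d$ of discrete Lagrange–Poincaré systems (DLPSs). Their main result [4, Theorem 7.6] is an isomorphism $(\mathcal M/H)/(G/H)\simeq\mathcal M/G$, where $G$ is a symmetry group of $\mathcal M$ and $H$ is a closed normal subgroup. They extended it to nonholonomic systems in [5].

Both results use three discrete connections, one of which must be $G$-equivariant. Since a discrete connection is globally defined only on a trivial bundle [3], they describe in general only an open part of the reduced system. A more serious restriction is that $G$ must be known in advance. A reduced system can have symmetries that come from no symmetry of the original one, and those results say nothing about reducing by them.

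The aim of this paper is to describe all reductions by stages. We first obtain a global version of the theorem of [4], without connections, in a category containing $\mathfrak{LP}_d$ (Theorem 7.1). This part is elementary. The main result, Theorem 7.7, concerns a sequence of reductions for which no common group is given. If the initial system is a DMS $(Q,L_d)$ with $Q$ connected, the sequence is a single reduction by a Lie group $G$ acting as
$$(q_0,q_1)\mapsto(\sigma(g)q_0,\,gq_1),\qquad \sigma\in\operatorname{Aut}(G),$$
and the intermediate systems correspond to closed $\sigma$-invariant subgroups. If the initial system is a general DLPS, the sequence has the form $\mathcal N/H_0\to\dots\to\mathcal N/H_r$ for a system $\mathcal N$ and a chain of Lie groups that we construct. The stages need not even be reductions by groups: it is enough that paths lift uniquely. For connected hyperregular systems, every morphism in $\mathfrak{LP}_d$ has this property.

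The stronger statement that every sequence of reductions is one reduction of the initial system, in the sense of [4], is false. Our examples show that both $\sigma$ and $\mathcal N$ are needed, and that the condition on the constraints cannot be dropped. As in [4], all symmetry groups act freely and properly.

Reduction without connections is well known on Lie groupoids, through the work of Weinstein [13] and of Marrero, Martín de Diego and Martínez [10]. For an unconstrained DMS and an untwisted group, Theorem 7.1 is contained in that theory. Discrete mechanics without an associative product has been studied by Grabowski and Ravanpak [6], and symmetries that vary with the time step are familiar for difference equations [9]. Our construction of $\mathcal N$ follows the classical pattern of holonomy bundles and of coverings of graphs and groupoids [7, 8]. What is new, to our knowledge, is that the chaining of variations forces the holonomy to be a finite dimensional Lie group, although a DLPS has no product at all, together with the resulting classification.

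The paper is organized as follows. Section 2 fixes notation. Sections 3 and 4 introduce the systems and their morphisms, and Section 5 constructs the reduced systems. Section 6 gives two successive reductions that are not one reduction in the sense of [4]. Section 7 proves the main results and Section 8 shows that they are sharp. The Appendix contains two facts on transformation groups.

## 2. General recollections

Manifolds and Lie groups are Hausdorff, second countable, nonempty and of a single dimension, but need not be connected. Actions are smooth. We write $gx$ for an action and $gv$ for its tangent lift. We use the following standard facts (see [4, Section 9]).

1. The quotient map of a free and proper action is a principal bundle. Conversely, if the fibers of a surjective submersion are the orbits of a free action, then the action is proper and the submersion is a principal bundle.
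2. If $G$ acts freely and properly on $M$ and $t:X\to M$ is equivariant, then $G$ acts freely and properly on $X$, and $X\simeq (X/G)\times_{M/G}M$.
3. If $G$ acts freely and properly on $M$, so does any closed subgroup $H$. If $H$ is also normal, then $G/H$ acts freely and properly on $M/H$.

A *DMS* is a manifold $Q$ with a smooth function $L_d$ on $Q\times Q$ [11]. A *DLPS* [4, Definition 3.4] consists of a fiber bundle $\phi:E\to M$, a smooth function $L_d$ on $E\times M$, and linear maps
$$\mathcal P^E((\epsilon_0,m_1),(\epsilon_1,m_2)):T_{\epsilon_1}E\to\ker d\phi(\epsilon_0),$$
defined when $\phi(\epsilon_1)=m_1$ and depending smoothly on their arguments. A DMS is the case $\phi=\mathrm{id}_Q$, $\mathcal P^E=0$.

## 3. Discrete variational systems

We keep the structure of a DLPS, but no longer require its phase space to be a product.

**Definition 3.1.** A *discrete variational system*, or just a *system*, $\mathcal M$ consists of:

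1. manifolds $X$ of *steps* and $M$ of *positions*, with surjective maps $s,t:X\to M$ such that $(s,t):X\to M\times M$ is a submersion;
2. a smooth function $L_d:X\to\mathbb R$, a subset $\mathcal D_d\subset X$ and a vector subbundle $\mathcal D\subset\ker dt$;
3. a *chaining map*, that is, linear maps $\mathcal P(x,y):\mathcal D_y\to\ker ds_x$ with $dt\circ\mathcal P(x,y)=ds|_{\mathcal D_y}$, depending smoothly on $(x,y)\in X^{(2)}:=\{(x,y):t(x)=s(y)\}$.

A *path* from $s(x_0)$ to $t(x_\ell)$ is a sequence $(x_0,\dots,x_\ell)$ whose consecutive pairs lie in $X^{(2)}$. It is a *trajectory* if all its steps lie in $\mathcal D_d$ and $\sum_kL_d(x_k)$ is stationary under the variations
$$\delta x_{k-1}=\mathcal P(x_{k-1},x_k)v,\qquad \delta x_k=v,$$
the other steps being fixed, for $1\le k\le \ell$ and $v\in\mathcal D_{x_k}$. The latter condition reads $\nu(x_{k-1},x_k)=0$, where
$$\nu(x,y):=dL_d(y)|_{\mathcal D_y}+dL_d(x)\circ\mathcal P(x,y).\tag{3.1}$$

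**Definition 3.2.** A system is

- *unconstrained* if $\mathcal D_d=X$ and $\mathcal D=\ker dt$;
- *bracket generating* if the local sections of $\mathcal D$ and their iterated brackets span $\ker dt$;
- *full* if $(s,t)$ is onto;
- *transitive* if there is a path from any position to any position;
- *linked* if the equivalence relation on $M$ generated by $s(x)\sim t(x)$ has only one class.

Unconstrained systems are bracket generating. Full systems are transitive, and transitive systems are linked.

**Example 3.3.** A DLPS is a full unconstrained system with
$$X=E\times M,\quad s(\epsilon,m)=\phi(\epsilon),\quad t(\epsilon,m)=m,\quad \mathcal P(v,0)=(\mathcal P^Ev,d\phi(v)).$$
Then $\nu=0$ is the equation of motion of [4, Proposition 3.8]. The same formulas, with general $\mathcal D_d$ and $\mathcal D$, give the nonholonomic systems of [5].

In particular, a *nonholonomic DMS* with constraint distribution $D\subset TQ$ has $X=Q\times Q$, $\mathcal D_{(q_0,q_1)}=D_{q_0}\times 0$ and $\mathcal P(v,0)=(0,v)$. It is bracket generating exactly when $D$ is.

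## 4. Categorical formulation

**Definition 4.1.** A *morphism* $\Upsilon:\mathcal M\to\mathcal M'$ is a surjective submersion $\Upsilon:X\to X'$ such that:

1. $s'\circ\Upsilon=f\circ s$ and $t'\circ\Upsilon=f\circ t$ for a map $f:M\to M'$, which is then a surjective submersion;
2. $d\Upsilon$ maps $\ker dt_x$ onto $\ker dt'_{\Upsilon(x)}$ and $\mathcal D_x$ onto $\mathcal D'_{\Upsilon(x)}$;
3. $L_d=L'_d\circ\Upsilon$ and $\mathcal D_d=\Upsilon^{-1}(\mathcal D'_d)$;
4. for $(x,y)\in X^{(2)}$ and $v\in\mathcal D_y$,
$$\mathcal P'(\Upsilon x,\Upsilon y)\,d\Upsilon(v)=d\Upsilon(\mathcal P(x,y)v).\tag{4.1}$$

Two morphisms with the same domain are *equivalent* if they differ by an isomorphism of their codomains.

**Remark 4.2.** For DLPSs, conditions (3) and (4) of [4, Definition 4.1] express the existence of $f$. Condition (2) there is our point 2, and condition (6) is the $E'$-component of (4.1). The other component of (4.1) holds automatically. Thus $\mathfrak{LP}_d$ is a full subcategory of the category of systems.

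**Proposition 4.3.** *A path is a trajectory if and only if its image under a morphism is a trajectory.*

*Proof.* By Definition 4.1,
$$\nu(x,y)=\nu'(\Upsilon x,\Upsilon y)\circ d\Upsilon|_{\mathcal D_y}.\tag{4.2}$$
The claim follows because $d\Upsilon(\mathcal D_y)=\mathcal D'_{\Upsilon y}$ and $\mathcal D_d=\Upsilon^{-1}(\mathcal D_d')$. ∎

**Definition 4.4.** A morphism is *reconstructible* if, for every $m\in M$, it restricts to bijections $s^{-1}(m)\to s'^{-1}(f(m))$ and $t^{-1}(m)\to t'^{-1}(f(m))$.

Equivalently, each path in $\mathcal M'$ has exactly one lift with a prescribed initial position, and exactly one with a prescribed final position. Such morphisms are closed under composition. On the fibers of $t$ they are bijective submersions, hence diffeomorphisms, and they identify $\mathcal D$ with $\mathcal D'$.

**Lemma 4.5.** *Let $\Upsilon_1,\Upsilon_2$ be reconstructible morphisms with the same domain, and let $\Upsilon_2$ be constant on the fibers of $\Upsilon_1$. Then $\Upsilon_2=\Psi\circ\Upsilon_1$ for a unique morphism $\Psi$, which is reconstructible. If $\Upsilon_1$ and $\Upsilon_2$ have the same fibers, they are equivalent.*

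*Proof.* If $f_1(m)=f_1(m')$, there are steps ending at $m$ and $m'$ with the same image under $\Upsilon_1$. Hence $f_2(m)=f_2(m')$. So $\Upsilon_2$ and $f_2$ factor through $\Upsilon_1$ and $f_1$ by surjective submersions.

Pairs of consecutive steps, and vectors in $\ker dt$ or in $\mathcal D$, can be lifted by $\Upsilon_1$. Therefore each condition of Definition 4.1 for $\Psi$ follows from the same condition for $\Upsilon_1$ and $\Upsilon_2$. On the fibers of $s$ and $t$, $\Psi$ is a composition of bijections. For the last assertion, exchange $\Upsilon_1$ and $\Upsilon_2$. ∎

## 5. Reduction of discrete variational systems

### 5.1. Twisted symmetry groups

**Definition 5.1.** A *twisted symmetry group* of $\mathcal M$ is a pair $(G,\sigma)$ consisting of a Lie group and a Lie group automorphism, together with actions of $G$ on $X$ and $M$ such that:

1. the action on $M$ is free and proper;
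2. $t(gx)=g\,t(x)$ and $s(gx)=\sigma(g)s(x)$;
3. $L_d$, $\mathcal D_d$ and $\mathcal D$ are invariant;
4. $\mathcal P(\sigma(g)x,gy)(gv)=\sigma(g)\mathcal P(x,y)v$ for $(x,y)\in X^{(2)}$ and $v\in\mathcal D_y$.

When $\sigma=\mathrm{id}$ we call $G$ a *symmetry group*.

The symmetry groups of [4, Definition 5.3] are symmetry groups in this sense. For a DMS, point 2 forces $g(q_0,q_1)=(\sigma(g)q_0,gq_1)$, and point 4 is then automatic.

### 5.2. The reduced system

**Proposition 5.2.** *If $(G,\sigma)$ is a twisted symmetry group of $\mathcal M$, there is a unique system $\mathcal M/G$ with steps $X/G$ and positions $M/G$ for which the quotient maps form a morphism $\pi_G$. This morphism is reconstructible.*

*Proof.* The maps $s,t$ descend to surjections $\bar s,\bar t$. The map $(\bar s,\bar t)$ is a submersion because $(s,t)$ is. Apply fact 2 of Section 2 to $t$, and also to $s$ with the action on $M$ composed with $\sigma$. It follows that $\pi_G$ maps the fibers of $t$ and $s$ diffeomorphically onto those of $\bar t$ and $\bar s$. The invariant objects $L_d,\mathcal D_d,\mathcal D$ therefore descend.

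It also follows that $(x,y)\mapsto(\pi_Gx,\pi_Gy,t(x))$ identifies $X^{(2)}$ with $(X/G)^{(2)}\times_{M/G}M$. Hence $X^{(2)}\to(X/G)^{(2)}$ is a surjective submersion, with fibers $\{(\sigma(g)x,gy):g\in G\}$. By point 4 of Definition 5.1, formula (4.1) defines a unique smooth chaining map on the quotient. ∎

A morphism equivalent to $\pi_G$ is called a *reduction by $(G,\sigma)$*. The next result compares this construction with that of [4], and shows that global reduction cannot stay inside $\mathfrak{LP}_d$.

**Proposition 5.3.**

1. *Let $G$ be a symmetry group of a DLPS $\mathcal M$ in the sense of [4], and let $\mathcal A_d$ be a discrete connection with domain $\mathcal U\subset M\times M$. The reduced system $\mathcal M/(G,\mathcal A_d)$ of [4] is isomorphic to the restriction of $\mathcal M/G$ to the open set $(s,t)^{-1}(\mathcal U)/G$.*
2. *If $(G,\sigma)$ is a twisted symmetry group and $\mathcal M/G$ is isomorphic to a DLPS, then the bundle $M\to M/G$ is trivial. The converse holds in the situation of point 1, and also when $\mathcal M$ is an unconstrained DMS.*

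*Proof.* The reduction map of [4] is $\Phi_{\mathcal A_d}\circ\pi_G$, where $\Phi_{\mathcal A_d}$ is a diffeomorphism defined on that open set and compatible with $s$ and $t$ [4, Proposition 2.6]. The reduced Lagrangian and chaining map of [4, Section 5.2] are obtained by pushing forward along this map. This proves point 1.

In a DLPS, the restriction of $t$ to a fiber of $s$ has a smooth section $m\mapsto(\epsilon,m)$. If $\mathcal M/G$ is isomorphic to a DLPS, lift such a section to a fiber of $s$ in $X$ and compose with $t$. The result is a section of $M\to M/G$.

Conversely, suppose the bundle is trivial. An equivariant map $\gamma:M\to G$ gives the globally defined discrete connection $\gamma(m_1)\gamma(m_0)^{-1}$, and point 1 applies. For a DMS with any twist, a section $\iota$ of $Q\to Q/G$ gives a diffeomorphism $(q,b)\mapsto\pi_G(q,\iota(b))$ from $Q\times(Q/G)$ onto $(Q\times Q)/G$. It exhibits $\mathcal M/G$ as a DLPS over the bundle $Q\to Q/G$. ∎

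## 6. Example

Let $Q=\mathbb R^2$, with points $q=(a,b)$, and
$$L_d(q_0,q_1)=\tfrac12(a_1-a_0)^2+\tfrac12(b_1-b_0-a_0)^2 .$$
Reduction by the translations of $b$ gives the DLPS with $E=\{(a_0,w)\}$ and $M=\{a_1\}$, where $w=b_1-b_0$, and
$$L_d=\tfrac12(a_1-a_0)^2+\tfrac12(w-a_0)^2,\qquad \mathcal P^E(\alpha\,\partial_a+\beta\,\partial_w)=-\beta\,\partial_w .$$
The action $(a_0,w,a_1)\mapsto(a_0+k,w+k,a_1+k)$ makes $\mathbb R$ a symmetry group of this DLPS in the sense of [4]. Reducing again gives a system with one position, and the composite morphism is
$$\Upsilon(q_0,q_1)=(a_1-a_0,\ b_1-b_0-a_0).$$

This is not a reduction by any symmetry group. Indeed $\Upsilon(q,q)=(0,-a)$, so a diagonal action preserving $\Upsilon$ preserves $a$. But $a_0$ takes every value on each fiber of $\Upsilon$.

On the other hand, $\Upsilon(q_0,q_1)=q_1-Aq_0$ with $A(a,b)=(a,a+b)$. Hence $\Upsilon$ is the reduction by the twisted group of translations $(\mathbb R^2,A^{-1})$.

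## 7. Reduction in stages

### 7.1. Residual symmetry group

**Theorem 7.1.** *Let $(G,\sigma)$ be a twisted symmetry group of any system $\mathcal M$, and let $H\subset G$ be a closed subgroup with $\sigma(H)=H$.*

1. *$(H,\sigma|_H)$ is a twisted symmetry group, and $\pi_G=\pi_{H,G}\circ\pi_H$ for a unique morphism $\pi_{H,G}:\mathcal M/H\to\mathcal M/G$, which is reconstructible.*
2. *If $H$ is normal, then $G/H$ with the induced automorphism $\bar\sigma$ is a twisted symmetry group of $\mathcal M/H$, and $\pi_{H,G}$ is a reduction by it. In particular, $(\mathcal M/H)/(G/H)\simeq\mathcal M/G$.*

*Proof.* Point 1 follows from Proposition 5.2 and Lemma 4.5. If $H$ is normal, the actions descend to actions of $G/H$ on $X/H$ and $M/H$, and the second is free and proper. The remaining conditions of Definition 5.1 follow by lifting steps, pairs of steps and vectors to $\mathcal M$ and applying $\pi_H$ to the corresponding identities. The fibers of $\pi_{H,G}$ are the $G/H$-orbits, so Lemma 4.5 finishes the proof. ∎

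By Proposition 5.3, this contains [4, Theorem 7.6]. The equivariance assumption made there serves to make the residual action diagonal in the coordinates given by the connection. We now prove the converse.

**Proposition 7.2.** *Let $(G,\sigma)$ be a twisted symmetry group of $\mathcal M$. Assume either that $\mathcal M$ is full, or that $\mathcal M$ is linked and the automorphisms $\sigma$ and $\kappa$ below are identities.*

1. *If $\pi_G=\Upsilon_2\circ\Upsilon_1$ with $\Upsilon_1$ reconstructible, then $\Upsilon_1$ is equivalent to $\pi_H$ for a unique closed subgroup $H$ with $\sigma(H)=H$.*
2. *If $\pi_{H,G}$ is a reduction by $(K,\kappa)$, then $H$ is normal and $(K,\kappa)\simeq(G/H,\bar\sigma)$.*

*Proof.* Let $S(m):=\{g:f_1(gm)=f_1(m)\}$. The steps $\Upsilon_1(gx)$ and $\Upsilon_1(x)$ have the same image under $\Upsilon_2$, which is reconstructible by Lemma 4.5. So they are equal if and only if their final positions agree, and also if and only if their initial positions agree. Thus
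$$\Upsilon_1(gx)=\Upsilon_1(x)\iff g\in S(t(x))\iff\sigma(g)\in S(s(x)).$$
Under either assumption, $S(m)$ is therefore a set $H$ independent of $m$, and $\sigma(H)=H$. This set is closed. It is a subgroup because it consists of the $g$ with $f_1\circ g=f_1$. The fibers of $\Upsilon_1$ are the $H$-orbits, and point 1 follows from Lemma 4.5.

For point 2, given $k\in K$ and $m\in M$, let $c_k(m)$ be the unique coset $Hg$ with $k\,\pi_H(m)=\pi_H(gm)$. For $x\in X$, write $k\,\pi_H(x)=\pi_H(gx)$ and apply $t$ and $s$. This gives
$$c_{\kappa(k)}(s(x))=\sigma\big(c_k(t(x))\big).$$
Under either assumption, each $c_k$ is constant and $c_{\kappa(k)}=\sigma(c_k)$.

The map $k\mapsto c_k$ is a bijection onto the set of cosets, because $K$ acts simply transitively on the fibers of $M/H\to M/G$. Since $c_k(hm)=c_k(m)h^{-1}$ for $h\in H$, we get $Hgh^{-1}=Hg$ for all $g\in G$. So $H$ is normal. Finally, $k$ and $c_k$ act in the same way on $M/H$, and both actions are free and proper. Hence $k\mapsto c_k$ is an isomorphism of Lie groups. ∎

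### 7.2. Transport along a reconstructible morphism

Let $\Upsilon:\mathcal M\to\mathcal M'$ be reconstructible. Write $Y$ and $B$ for the steps and positions of $\mathcal M'$, use the letters $s,t$ for both systems, and set $F_b:=f^{-1}(b)$.

The map $(\Upsilon,t)$ is a bijective local diffeomorphism, so we may identify
$$X=\{(y,m)\in Y\times M:t(y)=f(m)\}.$$
Each $y\in Y$ defines a smooth bijection
$$\rho_y:F_{t(y)}\to F_{s(y)},\qquad \rho_y(m):=s(y,m).$$
For $v\in\ker dt_y$ put $\dot\rho_v(m):=ds(v,0)\in T_{\rho_y(m)}M$, so that $df(\dot\rho_v(m))=ds(v)$. Let $V_y:=\ker ds_y\cap\ker dt_y$. Since $(s,t)$ is a submersion on $X$, for every $m\in F_{t(y)}$,
$$v\mapsto\dot\rho_v(m)\ \text{ maps }\ker dt_y\text{ onto }T_{\rho_y(m)}M\ \text{ and }\ V_y\text{ onto }T_{\rho_y(m)}F_{s(y)}.\tag{7.1}$$

**Lemma 7.3.** *Let $\mathcal M$ be bracket generating. For $(y,z)\in Y^{(2)}$ and $v\in\ker dt_z$, there is $u\in\ker ds_y$ with $dt(u)=ds(v)$ such that*
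$$ds_{(y,\rho_z(m))}(u,\dot\rho_v(m))=0\quad\text{for all }m\in F_{t(z)}.\tag{7.2}$$

*Proof.* Consider the map $\Lambda(y,z,m):=\rho_y(\rho_z(m))$ on $Y^{(2)}\times_BM$. Let $\mathcal V$ be the set of local vector fields $W$ on $Y^{(2)}$ that are tangent to the fibers of $(y,z)\mapsto t(z)$ and satisfy $d\Lambda(W,0)=0$. This set is closed under linear combinations and brackets.

If $\xi$ is a local section of $\mathcal D'$, then $\hat\xi(y,z):=(\mathcal P'(y,z)\xi(z),\xi(z))$ belongs to $\mathcal V$. Indeed, by (4.1) and $dt\circ\mathcal P=ds$,
$$\mathcal P\big((y,\rho_z m),(z,m)\big)(\xi(z),0)=\big(\mathcal P'(y,z)\xi(z),\dot\rho_{\xi(z)}(m)\big),\tag{7.3}$$
and this vector lies in $\ker ds$.

The fields $\hat\xi$ and $\xi$ are related by the projection $(y,z)\mapsto z$, and so are their iterated brackets. As $\mathcal M'$ is bracket generating, some element of $\mathcal V$ has a value of the form $(u,v)$ at $(y,z)$. This gives $dt(u)=ds(v)$ and (7.2). Applying $df$ to (7.2) gives $ds(u)=0$. ∎

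**Lemma 7.4.** *Let $\mathcal M$ be transitive and bracket generating. Then:*

1. *Every $\rho_y$ is a diffeomorphism.*
2. *The spaces*
$$\mathfrak g_b:=\{\dot\rho_v\circ\rho_z^{-1}:v\in V_z\}\ \subset\ \mathfrak a_b:=\{\dot\rho_v\circ\rho_z^{-1}:v\in\ker dt_z\}$$
*of sections of $TM|_{F_b}$ do not depend on the choice of $z\in s^{-1}(b)$. Moreover, $(\rho_y)_*\mathfrak g_{t(y)}=\mathfrak g_{s(y)}$.*
3. *$\mathfrak g_b$ is a Lie algebra of complete vector fields on $F_b$, and their flows are compositions of maps $\rho_y^{\pm1}$.*

Note that $df$ induces a surjection $\mathfrak a_b\to T_bB$ with kernel $\mathfrak g_b$, and that $\dim\mathfrak g_b\le\dim Y-2\dim B$.

*Proof.* Let $R_y:=\{\dot\rho_u:u\in V_y\}$, a finite dimensional space. If $(y,z)\in Y^{(2)}$ and $v\in V_z$, the vector $u$ of Lemma 7.3 lies in $V_y$, and (7.2) becomes $\dot\rho_u\circ\rho_z=-d\rho_y\circ\dot\rho_v$. Hence we have a linear map
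$$T:R_z\to R_y,\qquad T\beta:=d\rho_y\circ\beta\circ\rho_z^{-1}.$$

This map is injective. Indeed, $\rho_y$ is a smooth injection between manifolds of equal dimension, so $d\rho_y$ is invertible on a dense open set by the rank theorem. Also $\rho_z$ is a homeomorphism, by invariance of domain. Thus $T\beta=0$ forces $\beta$ to vanish on a dense set.

So $\dim R_z\le\dim R_y$. By transitivity, any two elements of $Y$ are the first and last steps of some path. All the $R_y$ therefore have the same dimension, and $T$ is onto. By (7.1), the values of the elements of $R_y$ span the tangent spaces of $F_{s(y)}$. Hence $d\rho_y$ is onto everywhere, which proves point 1.

Write $\mathfrak g(z)$ and $\mathfrak a(z)$ for the spaces in point 2. The surjectivity of $T$ says that $(\rho_y)_*\mathfrak g(z)=\mathfrak g(y)$ whenever $t(y)=s(z)$. This proves the assertions about $\mathfrak g_b$.

Now let $s(z)=s(z')=t(y)=b$ and $v\in\ker dt_z$. Choose $v'\in\ker dt_{z'}$ with $ds(v')=ds(v)$. Let $\alpha\in\mathfrak a(z)$ and $\alpha'\in\mathfrak a(z')$ correspond to $v$ and $v'$, and let $u,u'$ be given by Lemma 7.3. Then $u-u'\in V_y$, and subtracting the two identities (7.2) gives
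$$d\rho_y\circ(\alpha-\alpha')=-\dot\rho_{u-u'}.$$
So $\alpha-\alpha'\in(\rho_y^{-1})_*\mathfrak g_{s(y)}=\mathfrak g_b\subset\mathfrak a(z')$. Thus $\mathfrak a(z)\subset\mathfrak a(z')$, and point 2 follows by symmetry.

For point 3, let $C\subset Y$ be a nonempty fiber of $(s,t)$ on which $s=b$. Its tangent spaces are the $V_z$. The formula $\omega(v):=\dot\rho_v\circ\rho_z^{-1}$ defines a $\mathfrak g_b$-valued one-form on $C$ that is onto at each point. It is smooth, because evaluation at finitely many points of $F_b$ separates the elements of $\mathfrak g_b$.

Given $\xi\in\mathfrak g_b$, choose a local vector field on $C$ on which $\omega$ equals $\xi$, and an integral curve $z(\tau)$, $|\tau|<\varepsilon$. Then $\rho_{z(\tau)}\circ\rho_{z(0)}^{-1}$ is the flow of $\xi$. It is defined on all of $F_b$ for $|\tau|<\varepsilon$, so $\xi$ is complete. By point 2 this flow preserves $\mathfrak g_b$, and differentiating gives $[\xi,\mathfrak g_b]\subset\mathfrak g_b$. ∎

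### 7.3. Construction of the full symmetry group

**Theorem 7.5.** *Let $\mathcal M$ be transitive and bracket generating, for instance any DLPS. A morphism $\Upsilon:\mathcal M\to\mathcal M'$ is reconstructible if and only if there are a system $\mathcal N$, a symmetry group $G$ of $\mathcal N$, a closed subgroup $H$, and isomorphisms $\mathcal M\simeq\mathcal N/H$ and $\mathcal M'\simeq\mathcal N/G$ that identify $\Upsilon$ with $\pi_{H,G}$.*

*One can choose $\mathcal N$ linked and*
$$\dim H\le\dim X-2\dim M.\tag{7.4}$$

*Proof.* The condition is sufficient by Theorem 7.1. Conversely, let $\Upsilon$ be reconstructible. Fix $o\in B$ and put $F:=F_o$ and $\mathfrak g:=\mathfrak g_o$.

A *frame* at $b$ is a diffeomorphism $F\to F_b$ that is a composition of maps $\rho_y^{\pm1}$. Frames exist at every $b$ by transitivity, and they carry $\mathfrak g$ onto $\mathfrak g_b$. Let $\varpi:N\to B$ be the set of all frames with its projection. The frames at $o$ form a group $G$. It acts simply transitively on each fiber of $\varpi$ by $gn:=n\circ g^{-1}$.

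*Step 1: the Lie group.* By Lemma 7.4 and Theorem 9.1, the flows of $\mathfrak g$ generate a connected Lie group $G^0\subset G$. Conjugation by $g\in G$ sends the flow of $\xi$ to the flow of $g_*\xi\in\mathfrak g$, so it is a smooth automorphism of $G^0$. Hence $G$ has a Lie group structure with identity component $G^0$, and it acts smoothly on $F$. Second countability is proved in Step 3.

*Step 2: the bundle of frames.* Call a family of frames $n_\lambda$, parametrized by a manifold, *admissible* if $(\lambda,p)\mapsto n_\lambda(p)$ is smooth and its *velocity* $\dot n_\lambda\circ n_\lambda^{-1}$ along each tangent vector lies in $\mathfrak a_{\varpi(n_\lambda)}$. Admissible families have three properties.

(i) If $n_\lambda$ is admissible and $\lambda\mapsto g_\lambda\in G$ is smooth, then $n'_\lambda:=n_\lambda\circ g_\lambda$ is admissible. This follows from
$$\dot n'\circ n'^{-1}=\dot n\circ n^{-1}+n_*(\dot g\circ g^{-1}).\tag{7.5}$$

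(ii) If $n_\lambda$ and $n'_\lambda$ are admissible and $\varpi(n_\lambda)=\varpi(n'_\lambda)$, then $g_\lambda:=n_\lambda^{-1}\circ n'_\lambda$ is a smooth map into $G$. Indeed, it is a smooth family of diffeomorphisms of $F$. By (7.5), $n_*(\dot g\circ g^{-1})$ is an element of $\mathfrak a_b$ tangent to $F_b$, where $b=\varpi(n_\lambda)$. So $\dot g\circ g^{-1}\in\mathfrak g$, and Lemma 9.2 applies.

(iii) If $n_\lambda$ is admissible and $y_\lambda\in Y$ is smooth with $t(y_\lambda)=\varpi(n_\lambda)$, then $\rho_{y_\lambda}\circ n_\lambda$ is admissible. To see this, let $\alpha$ be a velocity of $n_\lambda$ and let $\dot y$ be the corresponding velocity of $y_\lambda$. By Lemmas 7.3 and 7.4, there is $u$ with $dt(u)=dt(\dot y)$ and $ds(u,\alpha(m))=0$ for all $m$. Then $v:=\dot y-u\in\ker dt$, and $ds(\dot y,\alpha(m))=\dot\rho_v(m)$. The new velocity is therefore $\dot\rho_v\circ\rho_y^{-1}\in\mathfrak a_{s(y)}$.

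Since $(s,t)$ is a submersion, near any point of $B$ there is a local section $\zeta$ of $s$ with $t\circ\zeta$ constant. For a fixed frame $n_0$ at that constant value, $b\mapsto\rho_{\zeta(b)}\circ n_0$ is an admissible local section of $\varpi$, by (iii). By (ii), these sections have smooth transition functions and make $N$ a principal $G$-bundle over $B$.

By (i) and (ii), the smooth maps into $N$ are exactly the admissible families. Taking velocities defines a linear map
$$T_nN\to\mathfrak a_{\varpi(n)}.\tag{7.6}$$
It covers the identity of $T_{\varpi(n)}B$ and maps the vertical space isomorphically onto $\mathfrak g_{\varpi(n)}$. So it is an isomorphism.

Now define
$$Z:=\{(y,n)\in Y\times N:t(y)=\varpi(n)\},\qquad t(y,n):=n,\qquad s(y,n):=\rho_y\circ n.$$
Both maps are onto and $G$-equivariant, $t$ is a submersion, and $s$ is smooth by (iii). Under (7.6), $ds(v,0)$ corresponds to $\dot\rho_v\circ\rho_y^{-1}$. Thus $ds$ maps $\ker dt$ onto $TN$, and $(s,t)$ is a submersion. Every frame is obtained from $\mathrm{id}_F$ by composing with maps $\rho_y^{\pm1}$, so the relation $s(y,n)\sim t(y,n)$ generates a single class.

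*Step 3: countability.* The map $N/G^0\to B$ is a covering, and $N\to N/G^0$ has the connected Lie group $G^0$ as fiber. Hence each connected component $C$ of $N$ is second countable.

The map $(y,n)\mapsto(y,\rho_y\circ n)$ is an isomorphism between principal bundles over $Y$. So both $t^{-1}(C)$ and $s^{-1}(C)$ embed in $Y\times C$, and they have countably many components. Therefore only countably many components of $N$ are joined to $C$ by an element of $Z$. By the last sentence of Step 2, $N$ has countably many components. Thus $N$, $Z$ and $G$ are second countable.

*Step 4: the system.* Pull back $L'_d$ and $\mathcal D'_d$ to $Z$, take $\mathcal D'\times0$ as variational constraints, and set
$$\mathcal P^{\mathcal N}\big((y,\rho_z\circ n),(z,n)\big)(v,0):=\big(\mathcal P'(y,z)v,\ ds(v,0)\big).$$
We must check that this vector $w$ lies in $\ker ds$.

For $p\in F$ let $e_p(n):=n(p)$ and $\hat e_p(y,n):=(y,n(p))\in X$. These maps commute with $s$ and $t$. By (7.3), $d\hat e_p(w)$ is a value of the chaining map of $\mathcal M$. Hence $de_p(ds(w))=0$ for all $p$, and $ds(w)=0$ by (7.6).

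We have obtained a linked system $\mathcal N$. The action $g(y,n):=(y,gn)$ makes $G$ a symmetry group of it. The projection $Z\to Y$ is a reconstructible morphism whose fibers are the $G$-orbits, so $\mathcal N/G\simeq\mathcal M'$.

*Step 5: the subgroup.* Fix $p\in F$ and let $H$ be its stabilizer in $G$. If a path in $\mathcal M$ from $m$ to $p$ has image $(y_0,\dots,y_\ell)$, then $m=\rho_{y_0}\cdots\rho_{y_\ell}(p)$. So $e_p$ is onto, by transitivity. It is a submersion by (7.1) and (7.6), and its fibers are the $H$-orbits.

By Step 4, $\hat e_p:\mathcal N\to\mathcal M$ is then a morphism. It is reconstructible because $\Upsilon$ and $\Upsilon\circ\hat e_p$ are. Its fibers are the $H$-orbits, so Lemma 4.5 gives $\mathcal N/H\simeq\mathcal M$, and $\Upsilon$ becomes $\pi_{H,G}$. Finally,
$$\dim H=\dim B+\dim\mathfrak g-\dim M\le\dim Y-\dim B-\dim M=\dim X-2\dim M.\qquad∎$$

For a mechanical system the auxiliary system $\mathcal N$ can be dispensed with, at the price of a twist.

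**Theorem 7.6.** *Let $\mathcal M$ be a DMS on a connected manifold $Q$, either unconstrained or with a bracket generating distribution $D$. Every reconstructible morphism $\Upsilon:\mathcal M\to\mathcal M'$ is a reduction by a twisted symmetry group $(G,\sigma)$ of $\mathcal M$. As a group of diffeomorphisms of $Q$ with an automorphism, $(G,\sigma)$ is unique.*

*Proof.* For $f(q)=f(q')$, let $\theta_{q',q}$ be the diffeomorphism of $Q$ defined by
$$\Upsilon(\theta_{q',q}(q_0),q')=\Upsilon(q_0,q).$$
It preserves $f$ and depends smoothly on $(q',q)$. Moreover,
$$\theta_{q',q}(q_0)=\rho_{\Upsilon(q_0,q)}(q').\tag{7.7}$$

Let $G$ be the group of diffeomorphisms $g$ of $Q$ for which there is a diffeomorphism $\sigma(g)$ with
$$\Upsilon(\sigma(g)q_0,gq_1)=\Upsilon(q_0,q_1)\quad\text{for all }q_0,q_1.$$
Such a $g$ preserves $f$, and necessarily $\sigma(g)=\theta_{gq,q}$ for every $q$. So $\sigma$ is a well defined homomorphism into the diffeomorphism group of $Q$. It is injective because $\Upsilon$ is injective on the fibers of $s$. If $gq=q$ for some $q$, then $\sigma(g)=\mathrm{id}$. Hence $G$ acts freely.

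We claim that each $g:=\theta_{q_2',q_2}$ belongs to $G$. Fix $q_0$ and let $c(q_1):=\theta_{gq_1,q_1}(q_0)$. Then
$$\Upsilon(gq_1,q'_2)=\Upsilon(q_1,q_2),\qquad\Upsilon(c(q_1),gq_1)=\Upsilon(q_0,q_1).\tag{7.8}$$
For $v\in D_{q_1}$, the first identity gives $d\Upsilon(gv,0)=d\Upsilon(v,0)$, and hence $gv\in D$. By (7.8), the paths through $(q_0,q_1,q_2)$ and $(c(q_1),gq_1,q_2')$ have the same image. Applying (4.1) to both gives
$$d\Upsilon_{(c(q_1),gq_1)}(0,gv)=d\Upsilon_{(q_0,q_1)}(0,v).$$
Comparing with the derivative of the second identity in (7.8), we get $d\Upsilon(dc(v),0)=0$, so $dc(v)=0$. Thus $dc$ annihilates $D$, and with it all iterated brackets. Since $Q$ is connected, $c$ is constant. So $\theta_{gq_1,q_1}$ does not depend on $q_1$, which proves the claim.

By (7.7), the maps $\theta_{q',q}$ are transitive on each fiber of $f$. As $G$ acts freely and preserves $f$, it consists exactly of these maps, and its orbits are the fibers of $f$. In particular $\sigma(G)\subset G$. Also $\theta_{q',q}=\sigma(g)$ when $gq=q'$, so $\sigma$ is an automorphism of $G$.

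Fix $q$ and give $G$ the manifold structure of $F_{f(q)}$ through $g\mapsto gq$. The map $\rho:=\rho_{\Upsilon(q,q)}$ is a diffeomorphism of this fiber, by Lemma 7.4. By (7.7),
$$g=\theta_{\rho^{-1}(gq),\,q}\qquad\text{and}\qquad\sigma(g)q=\rho(gq).$$
The first formula shows that the action is smooth. Then the product $(g,h)\mapsto g(hq)$ is smooth, and $G$ is a Lie group. The second formula shows that $\sigma$ is a diffeomorphism. The action is proper by fact 1 of Section 2.

The objects $L_d,\mathcal D_d,\mathcal D$ are pulled back by $\Upsilon$, so they are invariant, and $(G,\sigma)$ is a twisted symmetry group. Its orbits are the fibers of $\Upsilon$, because it is transitive on the fibers of $f$ and $\Upsilon$ is injective on the fibers of $t$. By Lemma 4.5, $\Upsilon$ is a reduction by $(G,\sigma)$.

Any other such group is, by the definition of $G$, a subgroup of $G$ with the same twist. It has the same orbits in $Q$, so it equals $G$. ∎

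### 7.4. Comparison with reduction in one step

We can now prove the main result.

**Theorem 7.7.** *Let*
$$\mathcal M_0\xrightarrow{\Upsilon_1}\mathcal M_1\xrightarrow{\Upsilon_2}\cdots\xrightarrow{\Upsilon_r}\mathcal M_r$$
*be reconstructible morphisms. For instance, each $\Upsilon_i$ may be the reduction by an arbitrary symmetry group of $\mathcal M_{i-1}$, twisted or not. Assume that $\mathcal M_0$ is transitive and bracket generating, as every DLPS is.*

1. *There are a system $\mathcal N$, a symmetry group $G$ of $\mathcal N$ and closed subgroups $H_0\subset\dots\subset H_r=G$ such that the sequence is isomorphic to*
$$\mathcal N/H_0\to\mathcal N/H_1\to\dots\to\mathcal N/H_r,$$
*and $H_0$ satisfies the bound (7.4) for $\mathcal M_0$. The morphism $\Upsilon_i$ is a reduction by a symmetry group $K_i$ if and only if $H_{i-1}$ is normal in $H_i$, and then $K_i\simeq H_i/H_{i-1}$.*

2. *If $\mathcal M_0$ is a DMS, possibly nonholonomic, on a connected manifold, then there are a unique twisted symmetry group $(G,\sigma)$ of $\mathcal M_0$ and unique closed $\sigma$-invariant subgroups $\{e\}=H_0\subset\dots\subset H_r=G$ such that each $\Upsilon_i\circ\dots\circ\Upsilon_1$ is equivalent to $\pi_{H_i}$. In particular,*
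$$\mathcal M_r\simeq\mathcal M_0/G.$$
*The morphism $\Upsilon_i$ is a reduction by a twisted symmetry group if and only if $H_{i-1}$ is normal in $H_i$, and that group is then $H_i/H_{i-1}$. It is untwisted if and only if $\sigma$ induces the identity on $H_i/H_{i-1}$.*

*In both cases a path in $\mathcal M_0$ is a trajectory if and only if its image in any one of the $\mathcal M_i$ is. Each trajectory of $\mathcal M_i$ lifts to a unique trajectory of $\mathcal M_0$ with prescribed initial position.*

*Proof.* The composite $\mathcal M_0\to\mathcal M_r$ is reconstructible. For point 1, Theorem 7.5 gives a linked system $\mathcal N$ and groups $H_0\subset G$. Apply point 1 of Proposition 7.2 to the factorizations $\mathcal N\to\mathcal M_i\to\mathcal M_r$ to obtain the $H_i$. They are nested because their orbits are. The assertions about $\Upsilon_i$ follow from point 2 of Theorem 7.1 and point 2 of Proposition 7.2, applied to $H_{i-1}\subset H_i$.

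Point 2 is proved in the same way from Theorem 7.6, using that $\mathcal M_0$ is full. The last assertions follow from Proposition 4.3 and Definition 4.4. ∎

### 7.5. Hyperregular systems

Call an unconstrained system *hyperregular* if every $\mathcal P(x,y)$ is invertible and both maps
$$\nu:X^{(2)}\to(\ker dt)^*,\qquad\nu^-:=\nu\circ\mathcal P^{-1}:X^{(2)}\to(\ker ds)^*$$
are diffeomorphisms. Here $\nu(x,y)$ is a covector at $y$ and $\nu^-(x,y)$ is a covector at $x$. For a DMS, $\nu=D_2L_d(q_0,q_1)+D_1L_d(q_1,q_2)$, and we recover the usual condition that both discrete Legendre transforms be diffeomorphisms [11].

**Proposition 7.8.** *Let $\mathcal M$ be a hyperregular DLPS with $E$ connected. Then every morphism $\Upsilon:\mathcal M\to\mathcal M'$ in $\mathfrak{LP}_d$ is reconstructible.*

*Proof.* The manifolds $M$, $E'$ and $M'$ are connected. Given $m\in M$, fix $y$ with $s(y)=m$. By (4.2), the diffeomorphism $x\mapsto\nu(x,y)$ on $t^{-1}(m)$ factors smoothly through $\Upsilon$. Thus $\Upsilon|_{t^{-1}(m)}$ has a smooth left inverse and is a closed embedding. It is also a submersion into the connected manifold $t'^{-1}(f(m))$, so it is a diffeomorphism. In particular, $\ker ds$ and $\ker ds'$ have equal rank, and every pair in $X'^{(2)}$ lifts to $X^{(2)}$.

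Let $w\in\ker ds_y$ satisfy $d\Upsilon(w)=0$. Choose $x$ with $\nu(x,y)=0$, and a curve $y(\tau)$ in the fiber of $s$ through $y$ with velocity $w$. Then $\nu'(\Upsilon x,\Upsilon y)=0$, so in local trivializations $\nu'(\Upsilon x,\Upsilon y(\tau))=O(\tau^2)$. By (4.2), $\nu^-(x,y(\tau))=O(\tau^2)$, and hence $w=0$.

So $d\Upsilon$ is an isomorphism on $\ker ds$. By (4.1), $\mathcal P'$ is invertible everywhere, and
$$\nu^-(x,y)=\nu'^-(\Upsilon x,\Upsilon y)\circ d\Upsilon|_{\ker ds_x}.$$
Taking $x=(\epsilon,s(y))$ for a fixed $\epsilon\in E$, we see that
$$(\Upsilon,s):X\to X'\times_{s',f}M$$
has a smooth left inverse. The dimensions agree, so it is an open and closed embedding. It remains to show that its codomain is connected.

By what we have proved, $\Upsilon$ maps a component $C\times M$ of a fiber of $s$ diffeomorphically onto a component $C'\times M'$ of a fiber of $s'$, covering $f$. Hence $C\times F_b\simeq C'$, and all the $F_b$ are connected. Then $X'\times_{s',f}M\to X'$ is an open surjection with connected fibers onto a connected space, so its domain is connected. ∎

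Thus Theorem 7.7 applies to every sequence of morphisms in $\mathfrak{LP}_d$ that starts at such a system. Together with Theorem 7.6 and Proposition 5.3, this gives the following classification.

**Corollary 7.9.** *Let $(Q,L_d)$ be a hyperregular DMS with $Q$ connected. Up to equivalence, the morphisms of $\mathfrak{LP}_d$ with domain $(Q,L_d)$ correspond bijectively to the twisted symmetry groups $(G,\sigma)$ for which $Q\to Q/G$ is a trivial bundle.*

## 8. Sharpness of the results

**Example 8.1 (the twist).** Let $Q=\mathbb R^n$ and $L_d=\frac12\|q_1-Aq_0\|^2$ with $A$ invertible. The map $q_1-Aq_0$ is the reduction by $(\mathbb R^n,A^{-1})$.

By Theorem 7.7, it is a composition of $r$ untwisted reductions exactly when there is a chain of closed $A$-invariant subgroups $0=H_0\subset\dots\subset H_r=\mathbb R^n$ with $(A-I)H_i\subset H_{i-1}$. This happens exactly when $(A-I)^r=0$; in that case one can take $H_i=\ker(A-I)^i$.

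For a unipotent Jordan block, $n$ untwisted stages suffice and no fewer do. For a nontrivial rotation of $\mathbb R^2$, which describes a free particle in a rotating frame, no number of untwisted stages suffices.

The next two examples use a common observation. Suppose that $\Upsilon$ is isomorphic to $\pi_{H,G}:\mathcal N/H\to\mathcal N/G$ for a possibly twisted group, and that $B$ is a point. Identify the positions of $\mathcal N$ with $G$, so that $M=H\backslash G$. Each $y\in Y$ has a unique lift to $\mathcal N$ ending at $e$. Its initial position $\gamma(y)$ is smooth in $y$, and $\rho_y(Hg)=H\sigma(g)\gamma(y)$. Hence the vector fields
$$\dot\rho_v\circ\rho_y^{-1},\qquad(d\rho_y)^{-1}\circ\dot\rho_v\tag{8.1}$$
are infinitesimal generators of the right action of $G$. They generate a Lie algebra of dimension at most $\dim G$.

**Example 8.2 (the system $\mathcal N$ and the bound).** Take an unconstrained DMS on the group $SE(2)$ with a left invariant Lagrangian. Let $T_2$ be the translation subgroup and $R\subset T_2$ a line. Its reductions by $R\subset T_2\subset SE(2)$ form a sequence $\mathcal M_0\to\mathcal M_1\to\mathcal M_2$ of two untwisted reductions, and $\mathcal M_0$ is a DLPS.

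Since $R$ is not normal in $SE(2)$, Proposition 7.2 shows that the composite is not a reduction by any symmetry group of $\mathcal M_0$, twisted or not. So point 2 of Theorem 7.7 does not extend to all DLPSs.

Here the fields (8.1) are all the generators of the action of $SE(2)$ on $R\backslash SE(2)$. They form a space of dimension $3$, since the Lie algebra of $R$ contains no nonzero ideal. Every presentation of the composite therefore has $\dim G\ge3$, and so
$$\dim H\ge1=\dim X-2\dim M.$$
Products of copies of this example show that (7.4) is optimal for every value of its right side.

**Example 8.3 (the constraints).** Let $Q=\mathbb R^2$, $D=\operatorname{span}(\partial_b)$, $\mathcal D_d=\{a_1=a_0\}$ and $\psi(a)=e^{a^2}$. Set
$$L_d=\tfrac12u^2+\tfrac12w^2,\qquad u:=a_1-a_0,\quad w:=b_1-b_0-\psi(a_0).$$
Reduction by the translations of $b$ gives steps $(a_0,w,a_1)$, with $\mathcal D=\operatorname{span}(\partial_w)$ and $\mathcal P\partial_w=-\partial_w$. The simultaneous translations of $a_0$ and $a_1$ form a symmetry group of this reduced system.

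The composite of the two reductions is $(u,w)$, and
$$\rho_{(u,w)}(a,b)=\big(a-u,\ b-w-\psi(a-u)\big).$$
The fields (8.1) include $-\partial_a+\psi'(a)\partial_b$ and $-\partial_a$. They generate all the fields $\psi^{(j)}(a)\partial_b$ with $j\ge1$, which are linearly independent. So the composite is not of the form $\pi_{H,G}$ for any Lie group. Thus Theorems 7.5, 7.6 and 7.7 fail without the bracket generating hypothesis.

**Example 8.4 (hyperregularity).** Let $Q=\mathbb C$ and $L_d=\operatorname{Re}e^{q_1-q_0}$, a regular Lagrangian. The map $e^{q_1-q_0}$ is a morphism of $\mathfrak{LP}_d$ onto the DLPS with $E'=\mathbb C^*$, one position, $L'_d=\operatorname{Re}$ and $\mathcal P'(y,z)v=-yv/z$. It is not injective on the fibers of $t$. So hyperregularity cannot be weakened to regularity in Proposition 7.8.

## 9. Appendix

**Theorem 9.1** (Palais [12]). *Let $\mathfrak g$ be a finite dimensional Lie algebra of complete vector fields on a manifold $F$. The group $G^0$ generated by their flows is a connected Lie group acting smoothly on $F$, and taking infinitesimal generators identifies its Lie algebra with the vector space $\mathfrak g$.*

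**Lemma 9.2.** *In this situation, let $g_\lambda$ be a smooth family of diffeomorphisms of $F$ whose velocities $\dot g_\lambda\circ g_\lambda^{-1}$ lie in $\mathfrak g$. Near any $\lambda_0$, the map $\lambda\mapsto g_\lambda\circ g_{\lambda_0}^{-1}$ is a smooth map into $G^0$.*

*Proof.* Work in a coordinate ball centered at $\lambda_0=0$. For $0\le\tau\le1$ let
$$\xi(\tau,\lambda):=(\partial_\tau g_{\tau\lambda})\circ g_{\tau\lambda}^{-1}\in\mathfrak g.$$
This is a smooth $\mathfrak g$-valued function, since evaluation at finitely many points separates the elements of $\mathfrak g$. The equation $(\partial_\tau\gamma)\gamma^{-1}=\xi$ with $\gamma(0,\lambda)=e$ has a solution in $G^0$ for $0\le\tau\le1$, smooth in $(\tau,\lambda)$. Both $\gamma(\tau,\lambda)$ and $g_{\tau\lambda}\circ g_0^{-1}$ are flows of the same time dependent vector field on $F$. Hence $g_\lambda\circ g_0^{-1}=\gamma(1,\lambda)$. ∎
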